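\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Rounding Independent Sets on Expanders\\ up to Second Eigenvalue $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $\lambda<1/4$, we give a polynomial-time algorithm that finds an independent set of size $n/500$ in any regular $3$-colorable graph whose random walk matrix has second eigenvalue at most $\lambda$. Bafna, Hsieh and Kothari required $\lambda\le 10^{-4}$, and a later bound of Hsieh is non-trivial for $\lambda<1/200$. Our algorithm does not need the coloring: an independent set of size $n/3$ suffices. More generally, if the graph has an independent set of density $\alpha\in[1/3,1/2)$, we find one of linear size whenever $\lambda<(\alpha/(1-\alpha))^2$. We prove that this is the exact threshold for rounding by conditioning and majority vote.

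We also show that the problem becomes hard on $3$-colorable graphs with a constant spectral gap. For approximating an independent set of density near $1/2$, our algorithm and our hardness result agree to first order as $\lambda\to0$, and their losses are within a factor of $4$ for every $\lambda$.

The analysis tests the spectrum against a signed rescaling of the covariance matrix of a sum-of-squares solution together with a rescaling of its entrywise square. This reduces the problem to an explicit inequality between the two marginals on an edge.
\end{abstract}

\section{Introduction}

A graph may contain a very large independent set and still hide all of its linear-sized ones from efficient algorithms. In $3$-colorable graphs, semidefinite programming~\cite{KMS98} and its refinements find only sets that are polynomially smaller than $n$, and a recent preprint shows that finding a linear-sized one is NP-hard~\cite{OAI26a}. Under the Unique Games Conjecture (UGC), a proof of which has also been announced~\cite{OAI26b}, the task is hard even for almost bipartite graphs~\cite{BK09}. We call a graph \emph{$\delta$-almost $k$-colorable} if deleting at most a $\delta$ fraction of its vertices makes it $k$-colorable.

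Expansion offers a way around these barriers. Let $1=\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the random walk matrix of a regular graph. The classical spectral algorithms for planted colorings~\cite{AK97,DF16} need control of both ends of the spectrum. We study \emph{one-sided} expanders, where only $\lambda_2$ is bounded.

\paragraph{Prior Works on One-Sided Expanders.}
Bafna, Hsieh and Kothari~\cite{BHK25} gave the first algorithms in this setting. They find an independent set of size $10^{-4}n$ in a $10^{-4}$-almost $3$-colorable graph with $\lambda_2\le10^{-4}$. For $\eps\le 10^{-3}$, they also find one of size $10^{-3}n$ when the graph has an independent set of size $(\frac12-\eps)n$ and $\lambda_2\le1-40\eps$. In contrast, they show that almost $4$-colorable graphs are UG-hard even when $\lambda_2=o(1)$.

Two later works obtained much larger outputs when the expansion is nearly perfect. In a $3$-colorable graph, Buhai, Hua, Steurer and V\'ari-Kakas~\cite{BHSV25} find either an independent set of size $(\frac12-o(1))n$ or a $3$-coloring of $(1-o(1))n$ vertices, where $o(1)$ vanishes with $\lambda_2$. Given an independent set of size $(\frac12-\eps)n$, they find one of size $(\frac12-(5+o(1))\eps)n$. Hsieh~\cite{Hsi25} assumes that a bounded number of eigenvalues exceed $\lambda$. His algorithms $3$-color $(\frac12-100\lambda)n$ vertices in the first setting, and find an independent set of size $(\frac12-2\eps-(100\lambda)^{1/5})n$ in the second.

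\paragraph{This Work.}
All of these results for $3$-colorable graphs require $\lambda_2$ to be small, which raises the question:
\begin{center}
\emph{How much expansion does it take to find a large independent set in a $3$-colorable graph?}
\end{center}
Our main result is that any $\lambda_2$ bounded below $1/4$ is enough, and that one color class is all we need.

\begin{mtheorem}\label{thm:main}
Fix $\lambda\in[0,\frac14)$. There is a polynomial-time algorithm that, given an $n$-vertex regular graph with $\lambda_2\le\lambda$ that contains an independent set of size at least $(\frac13-\frac{1-4\lambda}{20})n$, outputs an independent set of size at least $n/500$. In particular, it succeeds on all $\frac{1-4\lambda}{7}$-almost $3$-colorable regular graphs with $\lambda_2\le\lambda$.
\end{mtheorem}

The size of the output does not degrade as $\lambda\to1/4$. Using all three colors, we also improve Hsieh's bound of $\frac12-100\lambda$ to one that is positive on the same range.

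\begin{mtheorem}\label{thm:color}
Let $\lambda\in[0,\frac14)$ and $\eta\in(0,1)$. Given an $n$-vertex regular $\delta$-almost $3$-colorable graph with at most $r$ eigenvalues larger than $\lambda$, one can properly $3$-color at least $(\frac12-2\lambda-3\delta-\eta)n$ vertices in time $n^{O(r/\eta^2)}$.
\end{mtheorem}

For larger independent sets we obtain a guarantee at every $\lambda<1$. Write $\lambda'=\lambda+8\lambda^2$ and
\[
C(\lambda)=\begin{cases}
(2-\lambda')/(1-\lambda') & \text{if } 0<\lambda\le 1/12,\\
3 & \text{if } 1/12<\lambda\le 1/4,\\
(1+\sqrt\lambda)/(1-\sqrt\lambda) & \text{if } 1/4\le\lambda<1.
\end{cases}
\]

\begin{mtheorem}\label{thm:is}
Let $\lambda,\eta\in(0,1)$. Given an $n$-vertex regular graph that has at most $r$ eigenvalues larger than $\lambda$ and contains an independent set of size at least $(\frac12-\eps)n$, one can find an independent set of size at least $(\frac12-C(\lambda)\eps-\eta)n$ in time $n^{O_\lambda(r/\eta^2)}$.
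\end{mtheorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:is} give a linear-sized output from an independent set of density $\alpha\in[\frac13,\frac12)$ whenever
\[
\lambda<\Big(\frac{\alpha}{1-\alpha}\Big)^2 .
\]
Thus the condition $\lambda_2\le1-40\eps$ of~\cite{BHK25} can be relaxed to $\lambda_2\le1-8\eps$. Under their original condition, the output grows from $10^{-3}n$ to $0.4n$.

Like the algorithms of~\cite{BHK25,Hsi25} for spectral expanders, ours condition a pseudo-distribution and then keep the vertices whose marginal exceeds $1/2$. The bound above is the exact limit of this method, even if one starts from a true distribution. Say that $(\alpha,\lambda)$ has the \emph{majority property} if the following holds for some $c>0$: for every regular graph with $\lambda_2\le\lambda$ and every random independent set $I$ of size at least $\alpha n$, there is an event $\mathcal F$, determined by $I$ and of probability at least $c$, such that at least $cn$ vertices $u$ have $\Pr[u\in I\mid\mathcal F]>1/2$.

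\begin{mtheorem}\label{thm:sharp}
For rational $\alpha\in[\frac13,\frac12)$ and $\lambda\ge0$, the pair $(\alpha,\lambda)$ has the majority property if and only if $\lambda<(\alpha/(1-\alpha))^2$. At $(\frac13,\frac14)$ it fails already for color classes of $3$-colorable graphs.
\end{mtheorem}

One might hope that a different algorithm works with any constant spectral gap. We rule this out in Appendix~\ref{sec:hard}. As in~\cite{BHK25}, the hard instances may have parallel edges, which our algorithms also allow.

\begin{proposition}\label{prop:hard}
For every $\gamma>0$, the following problems on $n$-vertex regular graphs are NP-hard. Item~(1) uses the main theorem of~\cite{OAI26a}, and items~(2) and~(3) use the UGC.
\begin{enumerate}
\item[(1)] Given $\lambda_2\le\cos(\pi/8)+\gamma$, distinguish $3$-colorable graphs from graphs with no independent set larger than $\gamma n$.
\item[(2)] Given $\lambda_2\le1/\sqrt2+\gamma$, distinguish $\gamma$-almost $3$-colorable graphs from graphs with no independent set larger than $\gamma n$.
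\item[(3)] Fix rationals $\lambda\in(0,1)$ and $0<\eps\le\frac{1-\lambda}{4-2\lambda}$. Given $\lambda_2\le\lambda$, distinguish graphs with an independent set of size at least $(\frac12-\eps-\gamma)n$ from graphs with none larger than $(\frac12-\frac{2-\lambda}{1-\lambda}\eps+\gamma)n$.
\end{enumerate}
\end{proposition}

By item~(3), the factor $C(\lambda)=2+\lambda+O(\lambda^2)$ is optimal up to the $O(\lambda^2)$ term, and it is within a factor of $4$ of optimal for every $\lambda$. We do not determine the exact computational threshold in Theorem~\ref{thm:main}. Our results place it in $[\frac14,\frac12]$ for graphs with an independent set of density close to $1/3$, in $[\frac14,0.708]$ for almost $3$-colorable graphs, and in $[\frac14,0.924]$ for $3$-colorable graphs.

\paragraph{Our Key Idea: two kernels instead of one.}
We use the global correlation framework of~\cite{BRS11,GS11,RT12}. The closest earlier analysis is Hsieh's~\cite{Hsi25}, which tests the spectrum against the entrywise square of the covariance matrix. Squaring also underlies the relation between negative and positive eigenvalues in~\cite{BHSV25}. We add a second test, in which the covariance matrix itself is rescaled by a function of the marginals that \emph{changes sign}. We then choose the two rescalings jointly, so that nothing is lost on the extremal examples. The number $1/4$ appeared earlier in Zhu's work~\cite{Zhu24}, as the threshold below which an expander has only boundedly many $3$-colorings at pairwise distance $2n/3$.

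\section{Technical Overview}

After solving a sum-of-squares relaxation and conditioning, we have marginals $p_u$ and a covariance matrix $\Sigma$ whose typical entry is tiny. We want to show that many marginals exceed $1/2$. Suppose that none does, and that their average is $1/3$. Write $t_u=p_u/(1-p_u)$. The endpoints of an edge $uv$ are never both chosen, so their correlation coefficient is exactly $-\sqrt{t_ut_v}$.

\paragraph{Why $1/4$?}
If a positive semidefinite matrix has tiny typical entries, then its average over edges is essentially at most $\lambda_2$ times its average diagonal entry. When all marginals equal $1/3$, the squared correlation is $1/4$ on every edge and $1$ on the diagonal. This forces $\lambda_2\ge1/4$, up to a small error.

\paragraph{Unequal marginals.}
Squared correlations do not suffice in general. If every edge joins a marginal of $1/2$ to a marginal of $1/6$, they only give $\lambda_2\ge1/5$, however we rescale them. In this example, though, we can multiply the correlation matrix on both sides by signs that record the type of each vertex. This makes it positive on edges and gives $\lambda_2\ge1/\sqrt5$. To handle all configurations at once, we add the two tests. For suitably bounded $h$ and $g$, the result is
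\begin{equation}\label{eq:overview}
\E_{u\sim v}[h_uh_v-g_ug_v]\le\lambda\,\E_u\big[h_u^2/t_u^2+g_u^2/t_u\big]+o(1).
\end{equation}

\paragraph{Removing the graph.}
If $h=1+g$, then $h_uh_v-g_ug_v=1+g_u+g_v$, and the left side of~\eqref{eq:overview} no longer depends on the edges. We make this choice for $p_u\ge1/5$, with $g_u=\frac92(p_u-\frac13)$. For smaller marginals the right side blows up, so we damp $h$ and $g$ to zero. Lemma~\ref{lem:pointwise} shows that we can afford the damping on every edge whose two marginals are at most $1/2$. Hence, if $\lambda<1/4$, some marginals must exceed $1/2$, and charging the loss to those vertices gives Theorems~\ref{thm:color} and~\ref{thm:is}. To keep the output size from vanishing as $\lambda\to1/4$, we use expansion once more: too few of the edges leaving a very small set can land where they would cause a loss.

\section{Preliminaries}

\paragraph{Notations.}
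Throughout, $G=(V,E)$ is a loopless regular graph of positive degree on $n$ vertices, with random walk matrix $A$. We write $\E_u$ and $\E_{u,v}$ for averages over independent uniform vertices, and $\E_{u\sim v}$ for the average over a uniform oriented edge. For functions on $V$, we set $\ip fg=\E_u[f_ug_u]$ and $\|f\|^2=\ip ff$. Given $p\in[0,1]$, the letter $t$ denotes $p/(1-p)\in[0,\infty]$, with $1/\infty=0$.

\subsection{Background on Sum-of-Squares}

A degree-$D$ pseudo-expectation is a linear functional $\pE$ on polynomials of degree at most $D$ with $\pE 1=1$ and $\pE P^2\ge0$. It satisfies a constraint $Q=0$ if $\pE[PQ]=0$, and a constraint $Q\ge0$ if $\pE[P^2Q]\ge0$, for all $P$ of admissible degree. For the feasible Boolean systems below, one can be computed in time $n^{O(D)}$~\cite{Par00,Las01}. As is customary, we suppress the exponentially small numerical error.

If $x$ is a Boolean variable with $\pE x>0$, \emph{conditioning} on $x=1$ replaces $\pE$ by $P\mapsto\pE[x^2P]/\pE[x]$. Conditioning on $x=0$ is defined using $1-x$. Both operations preserve the constraints and lower the degree by $2$.

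\subsection{Conditioning Pseudo-distributions}

Our analysis uses only the following property of the conditioned solution.

\begin{definition}
A vector $p\in[0,1]^V$ is \emph{$\tau$-decorrelated} if there is a matrix $\Sigma\succeq0$ with
\[
\Sigma_{uu}=p_u(1-p_u)\ \ (u\in V),\qquad \Sigma_{uv}=-p_up_v\ \ (uv\in E),\qquad \E_{u,v}\Sigma_{uv}^2\le\tau .
\]
\end{definition}

On an edge, the inequality $\Sigma_{uv}^2\le\Sigma_{uu}\Sigma_{vv}$ gives $p_u+p_v\le1$. In particular,
\[
S(p):=\{u: p_u>1/2\}
\]
is an independent set. The next lemma is the standard correlation reduction argument of~\cite{BRS11,RT12}.

\begin{lemma}\label{lem:cond}
Let $k\in\{1,3\}$ and $\tau\in(0,1)$. Suppose $G$ has $k$ disjoint independent sets of total size at least $\beta n$. In time $n^{O(1/\tau)}$ one can find $\tau$-decorrelated vectors $p^{1},\dots,p^{k}$ such that $\sum_c p^c_u\le1$ for all $u$ and $\sum_c\E_up^c_u\ge\beta$.
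\end{lemma}

\begin{proof}
Compute a pseudo-expectation of degree $O(1/\tau)$ over Boolean variables $x_{u,c}$ subject to
\[
x_{u,c}x_{v,c}=0\ \ (uv\in E),\qquad x_{u,c}x_{u,c'}=0\ \ (c\ne c'),\qquad \textstyle\sum_c\E_ux_{u,c}\ge\beta .
\]
Let $p^c_u=\pE x_{u,c}$ and $\Sigma^c_{uv}=\pE[x_{u,c}x_{v,c}]-p^c_up^c_v$. These satisfy every requirement except perhaps the bound on $\E_{u,v}(\Sigma^c_{uv})^2$.

If that bound fails, choose $c$ and $v$ with $\E_u(\Sigma^c_{uv})^2>\tau$. Since $(\Sigma^c_{uv})^2\le\Sigma^c_{vv}/4$, both values of $x_{v,c}$ have probability at least $\Sigma^c_{vv}>4\tau$. By the law of total variance, conditioning on the value of $x_{v,c}$ lowers $\Sigma^c_{uu}$ by $(\Sigma^c_{uv})^2/\Sigma^c_{vv}\ge4(\Sigma^c_{uv})^2$ in expectation, and raises no variance in expectation. So one of the two values lowers the potential $\sum_c\E_u\Sigma^c_{uu}\in[0,k/4]$ by more than $4\tau$. We condition on that value and repeat. The process stops within $k/(16\tau)$ steps.
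\end{proof}

\section{Independent Sets on Spectral Expanders}\label{sec:is}

In this section we prove Theorem~\ref{thm:is} using the following algorithm, which is essentially that of~\cite{BHK25,Hsi25}.

\begin{mdframed}
\begin{algorithm}[Condition and take the majority]\label{alg}\mbox{}
\begin{description}
\item[Input:] A regular graph $G$ and parameters $k\in\{1,3\}$, $\beta$ and $\tau$.
\item[Output:] $k$ disjoint independent sets of $G$.
\item[Operation:] Compute $p^1,\dots,p^k$ by Lemma~\ref{lem:cond}, and output $S(p^1),\dots,S(p^k)$.
\end{description}
\end{algorithm}
\end{mdframed}

Theorem~\ref{thm:is} follows from the next statement by taking $k=1$, $\beta=\frac12-\eps$ and $\tau=\Theta_\lambda(\eta^2/r)$.

\begin{theorem}\label{thm:is-formal}
Suppose $G$ has at most $r$ eigenvalues larger than $\lambda\in(0,1)$. If $p$ is $\tau$-decorrelated and $\E_up_u\ge\frac12-\eps$, then $|S(p)|/n\ge\frac12-C(\lambda)\eps-O_\lambda(\sqrt{r\tau})$.
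\end{theorem}

\subsection{Testing the Spectrum with Two Kernels}

We apply the local-to-global inequality of~\cite{BRS11} to a sum of two matrices.

\begin{lemma}\label{lem:kernel}
Suppose $G$ has at most $r$ eigenvalues larger than $\lambda\ge0$, and $p$ is $\tau$-decorrelated. Let $h,g\in\R^V$ satisfy $|h_u|\le Lp_u^2$ and $|g_u|\le Lp_u$. Define $w_u=h_u^2/t_u^2+g_u^2/t_u$, with $w_u=0$ if $p_u=0$. Then
\[
\E_{u\sim v}[h_uh_v-g_ug_v]\le\lambda\,\E_uw_u+2L^2\sqrt{r\tau}.
\]
\end{lemma}

\begin{proof}
Interpreting $0/0$ as $0$, define
\[
M_{uv}=\frac{h_u}{p_u^2}\,\frac{h_v}{p_v^2}\,\Sigma_{uv}^2+\frac{g_u}{p_u}\,\frac{g_v}{p_v}\,\Sigma_{uv}.
\]
By the Schur product theorem, $M\succeq0$. We have $M_{uv}=h_uh_v-g_ug_v$ on edges, $M_{uu}=w_u$, and $|M_{uv}|\le2L^2|\Sigma_{uv}|$ for all pairs. Let $\Pi$ project onto the eigenvectors of $A$ with eigenvalue larger than $\lambda$. Then $A\preceq\lambda I+\Pi$ and $\|\Pi\|_F\le\sqrt r$, so
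\[
\E_{u\sim v}M_{uv}=\tfrac1n\operatorname{tr}(AM)\le\tfrac\lambda n\operatorname{tr}M+\tfrac{\sqrt r}{n}\|M\|_F\le\lambda\,\E_uw_u+2L^2\sqrt{r\tau}.\qedhere
\]
\end{proof}

\subsection{An Inequality for a Single Edge}\label{sec:edge}

Fix $\rho\in[\frac12,1)$, and put $\alpha=\rho/(1+\rho)$ and $\kappa=(1+\rho)^2/\rho\ge4$. Call $p\in[0,1]$ \emph{low} if $t<\rho^2$, and \emph{high} otherwise. We define the following functions of $p$:
\begin{gather*}
\ell=\kappa(p-\alpha)=\frac{(1+\rho)(t-\rho)}{\rho(1+t)},\qquad b=\min\{1,t/\rho^2\},\qquad \bar b=1-b,\\
h=\begin{cases}2pb&\text{if $p$ is low},\\ 1+\ell&\text{if $p$ is high},\end{cases}
\qquad g=h-b,\qquad N=\rho^2\Big(\frac{h^2}{t^2}+\frac{g^2}{t}\Big),\qquad e=h-\frac12-\frac N2-\ell,
\end{gather*}
where $N(0)=0$. The two formulas for $h$ agree at $t=\rho^2$. Low $p$ have $b\le8p$, and high $p$ have $p\ge\frac15$ and $|h|,|g|\le4$. So Lemma~\ref{lem:kernel} applies with $L=100$.

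We use a prime to denote evaluation at a second point $p'$. The \emph{slack} of a pair is
\begin{equation}\label{eq:gamma}
\Gamma(p,p'):=hh'-gg'-\frac{N+N'}2-\ell-\ell'=(h-1)(h'-1)-gg'+e+e'.
\end{equation}
Writing $\xi=2\cdot10^4\sqrt{r\tau}$, the conclusion of Lemma~\ref{lem:kernel} becomes
\begin{equation}\label{eq:master}
\E_{u\sim v}\Gamma(p_u,p_v)+2\kappa(\E_up_u-\alpha)+\Big(1-\frac{\lambda}{\rho^2}\Big)\E_uN(p_u)\le\xi .
\end{equation}
To bound the slack, we first compute $e$. Set
\[
m=\frac{(1-\rho)(1+3\rho)}{2(1+\rho^2)},\qquad a=\frac{(2+\rho)\rho^2}{(1+\rho^2)^2},\qquad f=\max\{\ell-m,0\}.
\]

\begin{lemma}\label{lem:e}
If $p$ is low, then $N=b$ and $e\ge m\bar b+a\bar b^2$. If $p$ is high, then
\begin{equation}\label{eq:ehigh}
e=\frac{1-N}2=\frac{\alpha^2\ell^2}{2}\Big(1+\frac1t\Big)\Big(1-\frac{\rho^2}t\Big).
\end{equation}
In particular, $e\ge0$ and $N\le b$ for all $p$.
\end{lemma}

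\begin{proof}
For low $p$, the identity
\begin{equation}\label{eq:identity}
(2p)^2/t^2+(2p-1)^2/t=1/t
\end{equation}
gives $N=\rho^2b^2/t=b$. Using $\kappa=\rho^{-1}+2+\rho$, $\kappa\alpha=1+\rho$ and $b(1-p)=p/\rho^2$, we get
\[
e=2pb-\tfrac b2-\kappa p+\rho+\tfrac12=\bar b\,\big(\rho+\tfrac12-(2+\rho)p\big).
\]
The last factor equals $m$ at $p_0=\rho^2/(1+\rho^2)$. Moreover,
\[
p_0-p=\frac{\rho^2-t}{(1+\rho^2)(1+t)}\ge\frac{\rho^2\,\bar b}{(1+\rho^2)^2},
\]
so that factor is at least $m+a\bar b$.

For high $p$, the equality $e=(1-N)/2$ is immediate. We have $\rho(1+t)h=(1+2\rho)t-\rho^2$ and $\rho(1+t)g=(1+\rho)(t-\rho)$. Hence
\begin{align*}
t^2(1+t)^2(1-N)&=t^2(1+t)^2-\big((1+2\rho)t-\rho^2\big)^2-(1+\rho)^2t(t-\rho)^2\\
&=(t-\rho)^2\big(t^2+2(1+\rho)t-\rho^2-(1+\rho)^2t\big)\\
&=(t-\rho)^2(t-\rho^2)(1+t).
\end{align*}
Substituting $t-\rho=\alpha\ell(1+t)$ gives~\eqref{eq:ehigh}. The case $p=1$ follows by continuity.
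\end{proof}

High points have $h-1=g=\ell$, and low points have $h-1=g-\bar b\le g\le0$. So~\eqref{eq:gamma} gives
\begin{align}
\Gamma&\ge e+e' &&\text{if $p,p'$ are both low or both high},\label{eq:same}\\
\Gamma&= e+e'-\bar b\,\ell'\ \ge\ a\bar b^2-\bar bf'+e'\ \ge\ e'-\frac{f'^2}{4a}&&\text{if $p$ is low and $p'$ is high}.\label{eq:mixed}
\end{align}

\begin{lemma}\label{lem:pointwise}
If $p,p'\le\frac12$, then $\Gamma(p,p')\ge0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:same} and~\eqref{eq:mixed}, it suffices to show that $f^2\le4ae$ whenever $p\le\frac12$ and $f>0$. Then $\rho<t\le1$ and $m<\ell\le\ell_1:=(1-\rho^2)/(2\rho)$, so
\[
f\le\ell\Big(1-\frac m{\ell_1}\Big)=\ell\cdot\frac{(1-\rho)(1+\rho-\rho^2)}{(1+\rho)(1+\rho^2)} .
\]
The function $(1+y)(1-\rho^2y)$ is concave. Its values at $y=1$ and $y=1/\rho$ are $2(1-\rho^2)$ and $(1-\rho^2)/\rho$, and the second is no larger because $\rho\ge\frac12$. Thus~\eqref{eq:ehigh} gives
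\[
e\ge\ell^2\cdot\frac{\rho(1-\rho)}{2(1+\rho)} .
\]
After substituting these two bounds, it remains to check that
\[
(1-\rho)(1+\rho-\rho^2)^2\le2\rho^3(2+\rho)(1+\rho).
\]
For $\rho\in[\frac12,1)$, the left side is at most $25/32$ and the right side is at least $30/32$.
\end{proof}

\subsection{Analysis of Algorithm~\ref{alg}}

Write $s=|S(p)|/n$. The range $\frac1{12}<\lambda<\frac14$ of Theorem~\ref{thm:is-formal} follows from the case $\lambda=\frac14$, so two ranges remain.

\begin{proof}[Proof of Theorem~\ref{thm:is-formal} for $\lambda\ge1/4$]
Take $\rho=\sqrt\lambda$. In this proof only, redefine $h=2p$ and $g=2p-1$ for $p>\frac12$. By~\eqref{eq:identity}, $N=\rho^2/t$ there. Inequality~\eqref{eq:master} still holds, and Lemma~\ref{lem:pointwise} is unaffected.

Consider an edge with marginals $p$ and $p'=1-q>\frac12$. Then $p\le q<\frac12$, and
\[
\Gamma(p,p')+\kappa(1-2\alpha)=h+b(1-2q)-\frac N2-\frac{\rho^2q}{2(1-q)}+\kappa(q-p).
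\]
The derivative of the right side in $q$ is at least $-2-2+\kappa\ge0$, so its minimum is at $q=p$. We have $h\ge2pb$, since equality holds up to $t=\rho^2$ and $h$ has slope $\kappa>2$ afterwards. Also $N\le b$ and $t\le b$. The value at $q=p$ is therefore at least $b-\frac b2-\frac b2=0$.

So $\Gamma\ge-\kappa(1-2\alpha)$ on the edges touching $S(p)$, which form a $2s$ fraction of all edges, and $\Gamma\ge0$ on the others. Now~\eqref{eq:master} gives
\[
s\ge\frac{\frac12-\eps-\alpha}{1-2\alpha}-O_\lambda(\xi)=\frac12-\frac{1+\rho}{1-\rho}\,\eps-O_\lambda(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:is-formal} for $\lambda\le1/12$]
Here we use different test functions. Let $K$ be the positive root of $K^2=4\lambda(1+2K)$, and put $J=1+2K$. Since $\lambda\le\frac1{12}$, we have $K\le1$. For $p\in(0,\frac12]$, define
\[
z=2(1+K)p-1,\qquad x=1+z+K,\qquad y=\lambda\,\frac{1+4K(1+K)p}{t},\qquad b=\min\{1,x/y\}.
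\]
Set $(z,b)=(-1,0)$ at $p=0$ and $(z,b)=(K,1)$ for $p>\frac12$. Take $h=(1+z)b$ and $g=zb$. Since $b\le6p/\lambda$, Lemma~\ref{lem:kernel} applies with $L=24/\lambda$.

Let $\varphi=b(1+z+K)-K-\frac12$. Then
\[
hh'-gg'=bb'(1+z+z')\ge\varphi+\varphi'.
\]
Indeed, both sides are affine in each of $b,b'\in[0,1]$, and the inequality holds at the four corners because $z,z'\le K$. So $\Psi:=2\varphi-\lambda w$ satisfies $\E_u\Psi(p_u)\le O_\lambda(\sqrt{r\tau})$. We claim that
\begin{equation}\label{eq:psi}
\Psi(p)/J\ge(4-2\lambda')p-1-(2-2\lambda')\cdot\one[p>1/2].
\end{equation}
Averaging~\eqref{eq:psi} over the vertices and rearranging proves the theorem.

The claim is an equality at $p=0$. For $p\in(0,\frac12]$, expanding $w$ gives $\lambda w=yb^2$, so we must show $2xb-yb^2\ge J(4-2\lambda')p$. Note that $x^2\ge K^2+4K(1+K)p\ge K^2(1+4K(1+K)p)$. If $x\le y$, this gives
\[
2xb-yb^2=x^2/y\ge K^2t/\lambda=4Jt\ge4Jp .
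\]
Next, $x$ is linear and increasing, while $y=\lambda\big(\frac1p-1+4K(1+K)(1-p)\big)$ is convex and decreases from infinity. At $p=\frac12$ we have $x=J$ and $y=J\lambda'$. So $x\ge y$ holds exactly on an interval $[p_1,\frac12]$, on which $2xb-yb^2=2x-y$ is concave. The desired inequality holds at $p_1$ by the previous case, and with equality at $\frac12$. Hence it holds on the whole interval.

Finally, for $p>\frac12$ we have $\lambda w\le\lambda((1+K)^2+K^2)/t=J\lambda'/t\le2J\lambda'(1-p)$. Thus $\Psi/J\ge1-(4-2\lambda')(1-p)$, which is~\eqref{eq:psi}.
\end{proof}

\section{Independent Sets on Almost 3-colorable Spectral Expanders}

We now prove Theorems~\ref{thm:main} and~\ref{thm:color}. The first follows by running Algorithm~\ref{alg} with $k=1$ and applying the next statement.

\begin{theorem}\label{thm:main-formal}
Suppose $\lambda_2(G)\le\lambda$ with $\lambda\in[0,\frac14)$, and let $\tau=10^{-12}(1-4\lambda)^2$. If $p$ is $\tau$-decorrelated and $\E_up_u\ge\frac13-\frac{1-4\lambda}{20}$, then $|S(p)|>n/500$.
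\end{theorem}

Throughout this section we use the functions of Section~\ref{sec:edge} with $\rho=\frac12$. Then
\[
\ell=\tfrac92\big(p-\tfrac13\big),\qquad m=\tfrac12,\qquad a=\tfrac25 .
\]
A point is high when $p\ge\frac15$, and there $e=\ell^2(5p-1)/(72p^2)$. The ratio $(5p-1)/p^2$ is at least $6$ on $[\frac13,\frac12]$ and at least $4$ on $[\frac12,1]$. Therefore
\begin{align}
f\le\tfrac14\quad&\text{and}\quad e\ge(f+\tfrac12)^2/12&&\text{if $p\le\tfrac12$ and $f>0$},\label{eq:e1}\\
f\le\tfrac52\quad&\text{and}\quad e\ge(f+\tfrac12)^2/18&&\text{if $p>\tfrac12$}.\label{eq:e2}
\end{align}
The same ratio is always at most $25/4$. For $p\in[\frac15,\frac12]$ we have $|\ell|\le\frac34$, so $e\le\frac{25}{512}$ and $N\ge\frac9{10}$. For low $p$ we have $N=4t$. Hence
\begin{equation}\label{eq:N}
\tfrac95\,p\le N\le1\qquad\text{for all }p\le\tfrac12 .
\end{equation}

\subsection{Spectral Gap implies Non-negative Average Slack}

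The slack can be negative on edges touching $S(p)$. We show that when $S(p)$ is small, the other edges make up for this. The tool is a two-sided bound that holds for non-negative functions on one-sided expanders.

\begin{lemma}\label{lem:nonneg}
If $\lambda_2(G)\le\frac14$ and $F\colon V\to\R_{\ge0}$, then $\|AF\|^2\le\frac1{12}\|F\|^2+\frac94(\E_uF_u)^2$.
\end{lemma}

\begin{proof}
The polynomial $P(x)=(\frac14-x)(x+\frac12)^2=\frac1{16}-\frac34x^2-x^3$ is non-negative for $x\le\frac14$, and $P(1)=-\frac{27}{16}$. So $\ip F{P(A)F}\ge-\frac{27}{16}(\E_uF_u)^2$. Now use $\ip F{A^3F}\ge0$ and rearrange.
\end{proof}

\begin{lemma}\label{lem:avg}
If $\lambda_2(G)\le\frac14$ and $p\in[0,1]^V$ has $|S(p)|\le n/500$, then $\E_{u\sim v}\Gamma(p_u,p_v)\ge0$.
\end{lemma}

\begin{proof}
Write $S=S(p)$, and view $e,f,\bar b$ as functions on $V$. Let $M_1=\E[f\one_{V\setminus S}]$ and $M_2=\E[f\one_S]$. By~\eqref{eq:e2}, $M_2\le0.005$.

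\medskip\noindent\emph{Case 1: $M_1\ge0.105$.}
Define $\psi=f/32$ for $p\le\frac12$ and $\psi=-\frac85$ for $p>\frac12$. We claim that $\Gamma\ge\psi+\psi'$ for all pairs. Since $(f+\frac12)^2\ge\frac94f$ for $f\le\frac14$, inequality~\eqref{eq:e1} gives $e\ge\frac3{16}f$ for all $p\le\frac12$. So $e\ge\psi$ everywhere, and~\eqref{eq:same} proves the claim for pairs of the same type.

Now let $p$ be low, so that $\psi=0$, and let $p'$ be high. If $p'\le\frac12$, then~\eqref{eq:mixed} gives $\Gamma\ge\frac3{16}f'-\frac58f'^2\ge f'/32$. If $p'>\frac12$, then~\eqref{eq:e2} gives $e'\ge(f'-1)/3$, and so
\[
\Gamma\ge\tfrac25\bar b^2-\bar bf'+\tfrac13(f'-1).
\]
The right side is affine in $f'\in[0,\frac52]$. It is at least $-\frac13$ at $f'=0$, and it equals $\frac12-\frac52\bar b+\frac25\bar b^2\ge-\frac85$ at $f'=\frac52$. This proves the claim, and therefore
\[
\tfrac12\E_{u\sim v}\Gamma\ge\frac{0.105}{32}-\frac85\cdot\frac1{500}>0 .
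\]

\noindent\emph{Case 2: $M_1<0.105$.}
By~\eqref{eq:same} and the equality in~\eqref{eq:mixed}, every pair satisfies
\[
\Gamma\ge e+e'-\bar b(\tfrac12+f')-\bar b'(\tfrac12+f).
\]
At low vertices, $e\ge\frac12\bar b+\frac25\bar b^2$. Averaging, completing the square and applying Lemma~\ref{lem:nonneg} gives
\begin{align*}
\tfrac12\E_{u\sim v}\Gamma&\ge\E[e\one_{\rm high}]+\tfrac25\|\bar b\|^2-\ip{\bar b}{Af}\\
&\ge\E[e\one_{\rm high}]-\tfrac58\|Af\|^2\\
&\ge\E\big[e\one_{\rm high}-\tfrac5{96}f^2\big]-\tfrac{45}{32}(M_1+M_2)^2 .
\end{align*}
By~\eqref{eq:e1} and~\eqref{eq:e2}, the function $e\one_{\rm high}-\frac5{96}f^2$ is at least $f/6$ outside $S$ and at least $f/18$ on $S$. On the other hand,
\[
\tfrac{45}{32}(M_1+M_2)^2\le\tfrac{45}{32}(0.115\,M_1+0.005\,M_2)\le\tfrac16M_1+\tfrac1{18}M_2 .
\]
So the average slack is non-negative in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-formal}]
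Suppose $|S(p)|\le n/500$. By~\eqref{eq:N} and $N\ge0$,
\[
\E_uN(p_u)\ge\tfrac95\big(\tfrac13-\tfrac1{20}-\tfrac1{500}\big)>\tfrac12 .
\]
By Lemma~\ref{lem:avg}, the left side of~\eqref{eq:master} is then at least $-\frac9{20}(1-4\lambda)+\frac12(1-4\lambda)=\frac{1-4\lambda}{20}$. Since $r=1$, the right side is $\xi=\frac{1-4\lambda}{50}$, a contradiction.
\end{proof}

\subsection{Rounding with All Three Colors}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Run Algorithm~\ref{alg} with $k=3$ and $\beta=1-\delta$, choosing $\tau=\Theta(\eta^2/r)$ so that $\xi\le\eta$. Let $T$ be the set of uncolored vertices and $s=1-|T|/n$. Define
\[
q_u=1-\sum_cp_u^c,\qquad d_u=(A\one_T)_u,\qquad W_u=\one_T(u)\sum_cN(p^c_u).
\]
Then $q_u\ge0$, $\E_uq_u\le\delta$ and $\sum_c\ell(p^c_u)=-\frac92q_u$.

For each color $c$, apply Lemma~\ref{lem:kernel} to the vectors $h(p^c_u)\one_T(u)$ and $g(p^c_u)\one_T(u)$, and add the three inequalities. The right side is $4\lambda\,\E_uW_u+3\xi$. All marginals on $T$ are at most $\frac12$, so by Lemma~\ref{lem:pointwise} the left side is at least
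\[
\E_{u\sim v}\Big[\one_T(u)\one_T(v)\Big(\frac{W_u+W_v}2-\frac92(q_u+q_v)\Big)\Big]\ge\E_u[W_ud_u]-9\delta .
\]
Thus $\E_u[W_u(d_u-4\lambda)]\le9\delta+3\xi$.

For $u\in T$, inequality~\eqref{eq:N} gives $\frac95(1-q_u)\le W_u\le3$. Hence
\[
W_u(d_u-4\lambda)=(1-4\lambda)W_ud_u-4\lambda W_u(1-d_u)\ge\tfrac95(1-4\lambda)(d_u-q_u)-12\lambda(1-d_u).
\]
Counting the edges that leave $T$ gives $\E[\one_T(1-d)]\le s$, and so $\E[\one_Td]\ge1-2s$. We conclude that
\[
\tfrac95(1-4\lambda)(1-2s-\delta)-12\lambda s\le9\delta+3\xi .
\]
The coefficient of $-s$ on the left is $\frac{18}5-\frac{12}5\lambda\le\frac{18}5$. Rearranging gives $s\ge\frac12-2\lambda-3\delta-\xi$.
\end{proof}

\section{The Threshold for Rounding by Conditioning}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose $\lambda<(\alpha/(1-\alpha))^2$. Apply the procedure of Lemma~\ref{lem:cond} to the true distribution of $I$. It takes at most $1/(16\tau)$ steps, and each step conditions on an event of conditional probability more than $4\tau$. So the final event has probability bounded below in terms of $\tau$ alone. The conditional marginals $p$ are $\tau$-decorrelated and have average at least $\alpha$.

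If $\alpha=\frac13$, Theorem~\ref{thm:main-formal} gives $|S(p)|>n/500$. If $\alpha>\frac13$, we may increase $\lambda$ so that $\frac14\le\lambda<(\alpha/(1-\alpha))^2$. Then $C(\lambda)(\frac12-\alpha)<\frac12$, and Theorem~\ref{thm:is-formal} gives $|S(p)|=\Omega(n)$ for a small enough constant $\tau$.

For the converse, let $k=\alpha R$ be a large integer, with $R$ an integer. Consider the Kneser graph, whose vertices are the $k$-subsets of $[R]$ and whose edges join disjoint sets. Its adjacency eigenvalues are $(-1)^j\binom{R-k-j}{k-j}$ for $0\le j\le k$, and the one for $j=0$ is simple~\cite{Lov79}. So
\[
\lambda_2=\frac{k(k-1)}{(R-k)(R-k-1)}\le\Big(\frac\alpha{1-\alpha}\Big)^2 .
\]
Let $I=\{y:i\in y\}$ for a uniform $i\in[R]$. This is an independent set of density $\alpha$. An event of probability at least $c$ is a set $F\subseteq[R]$ with $|F|\ge cR$, and the conditional marginal of $y$ is $|y\cap F|/|F|$. For a uniform vertex $y$, this has mean $\alpha$ and variance at most $1/(4cR)$. By Chebyshev's inequality, the fraction of vertices with marginal above $\frac12$ tends to $0$ as $R\to\infty$.

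For $\alpha=\frac13$, we can instead use the tensor power $K_3^{\otimes R}$. It is $3$-colorable and its normalized eigenvalues are $(-\frac12)^j$, so $\lambda_2=\frac14$. The same argument applies to the color classes $I=\{y:y_i=1\}$.
\end{proof}

\appendix
\section{Hardness of Finding Independent Sets in 3-colorable Expanders}\label{sec:hard}

We prove Proposition~\ref{prop:hard}. As in~\cite{BHK25,BHSV25}, we surround a hard instance with edges that enforce expansion. To do so without a fourth color, and without creating a large independent set, we work with pairs of vertices. We start from two results.

\begin{fact}[\cite{OAI26a}]\label{fact:oai}
For every $\theta\in(0,\frac13)$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every independent set has density less than $\theta$.
\end{fact}

\begin{fact}[\cite{BK09}]\label{fact:bk}
Under the UGC, for every small $\theta>0$, it is NP-hard to distinguish graphs with two disjoint independent sets, each of density at least $\frac12-\theta$, from graphs in which every independent set has density at most $\theta$.
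\end{fact}

Let $H$ be an instance with vertex set $U$, where $\theta$ is a sufficiently small rational constant. We may assume that $H$ is regular. To see this, take two copies of $H$ and join the two copies of each vertex $v$ by $|U|-\deg v$ parallel edges. This does not increase the density of the largest independent set. It preserves both YES cases, since we can shift the colors cyclically on the second copy. Let $A_H$ be the walk matrix of $H$.

We specify each output graph by its walk matrix $A$. The entries will have a common denominator of polynomial size, and clearing it gives a regular multigraph.

\paragraph{The construction on pairs.}
On functions $F\colon U\times U\to\R$, define the doubly stochastic orthogonal projections
\[
PF(v,w)=\E_{w'}F(v,w'),\qquad QF(v,w)=\tfrac12\big(F(v,w)+F(w,v)\big).
\]
If $F$ has mean zero, then $QPF(v,w)$ is the average of two independent mean-zero variables, and so $\|QPF\|^2=\frac12\|PF\|^2$. On mean-zero functions we therefore have
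\begin{equation}\label{eq:PQ}
\|QP\|\le1/\sqrt2,\qquad \|P+Q\|\le1+\|QP\|\le2\cos^2(\pi/8).
\end{equation}

For items~(1) and~(2), the vertex set is a union of \emph{layers}, each a copy of $U\times U$, divided into two equal sides. We take
\[
A=(1-\theta)\begin{pmatrix}0&B\\ B^\top&0\end{pmatrix}+\theta A',
\]
where $B$ is doubly stochastic, and $A'$ acts within each layer by applying $A_H$ to the first coordinate. Then $\lambda_2(A)\le\sigma_2(B)+\theta$, where $\sigma_2$ is the second singular value. Each layer is a disjoint union of copies of $H$, so in the NO case every independent set has density at most $\theta$. It remains to choose $B$ and to color the graph in the YES case.

\begin{proof}[Proof of Proposition~\ref{prop:hard}(1)]
Start from Fact~\ref{fact:oai}. Let the rows of $B$ be indexed by layers $Y_1,Y_2$ and the columns by layers $X,Z$, and set
\[
B=\frac12\begin{pmatrix}P&Q\\P&Q\end{pmatrix}.
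\]
The non-zero eigenvalues of $BB^\top$ are those of $(P+Q)/2$, so $\sigma_2(B)\le\cos(\pi/8)$ by~\eqref{eq:PQ}.

Let $\chi\colon U\to\mathbb Z_3$ be a proper coloring of $H$. Fix $\phi\colon\mathbb Z_3\to\mathbb Z_3$ with $\phi(c)\notin\{0,c\}$ for all $c$. Give the pair $(v,w)$ the color
\[
\chi(v)\ \text{ in }X,\qquad \chi(v)+\phi(\chi(w))\ \text{ in $Y_1$ and $Y_2$},\qquad \chi(v)+\chi(w)\ \text{ in }Z.
\]
An edge within a layer changes $\chi(v)$ and fixes $w$, so it is properly colored. An edge between $Y_i$ and $X$ preserves $v$, and is properly colored because $\phi(c)\ne0$. An edge between $Y_i$ and $Z$ preserves $\chi(v)+\chi(w)$, and is properly colored because $\phi(c)\ne c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}(2)]
Start from Fact~\ref{fact:bk}. Use a row layer $Y$, a column layer $X$, and $B=QP$. Then $\sigma_2(B)\le1/\sqrt2$, and the neighbors in $X$ of $(v,w)\in Y$ are the pairs with first coordinate $v$ or $w$.

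Let $\chi$ be a proper $\{0,1\}$-coloring of all but a $2\theta$ fraction of $U$. Delete the pairs with an uncolored coordinate, which form at most a $4\theta$ fraction. In $X$, give $(v,w)$ the color $\chi(v)$. In $Y$, give it the color $2$ if $\chi(v)\ne\chi(w)$, and the color $1-\chi(v)$ otherwise. This color differs from both $\chi(v)$ and $\chi(w)$, so the edges between the layers are properly colored, as are the edges within $X$. An edge within $Y$ flips $\chi(v)$ and fixes $w$, so exactly one of its endpoints has color $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}(3)]
Start from Fact~\ref{fact:bk}. Put $x=\frac{2\eps}{1-\lambda}$ and $s=\frac12-\frac{2-\lambda}{1-\lambda}\eps\ge0$, so that
\[
2s+(2-\lambda)x=1,\qquad s+\tfrac x2=\tfrac12-\eps .
\]
Take disjoint sets $T,S,Z$ with sizes in the ratio $x:s:\frac{s+(1-\lambda)x}{1-\theta}$, where $T$ consists of a constant number of copies of $H$. These three numbers sum to $1+O(\theta)$. Let $A$ be the symmetric matrix that equals $\lambda A_H$ on each copy of $H$ and whose other non-zero entries are
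\[
\frac{1-\lambda}{|Z|}\ \text{ on }T\times Z,\qquad \frac1{|Z|}\ \text{ on }S\times Z,\qquad \frac{\theta}{|Z|-1}\ \text{ on distinct pairs in }Z.
\]
Every row sums to $1$. If a vector $F$ sums to zero on $Z$, then the blocks between $Z$ and $T\cup S$ contribute nothing to $F^\top AF$, and the block on $Z$ contributes a non-positive amount. So $F^\top AF\le\lambda F^\top F$ on a subspace of codimension one, and $\lambda_2(A)\le\lambda$.

In the YES case, $S$ together with a large independent set in each copy of $H$ is independent and has density at least $\frac12-\eps-O(\theta)$. In the NO case, since $Z$ is a clique, every independent set has density at most $s+\theta+1/n$. Taking $\theta$ small in terms of $\gamma$ completes the proof.
\end{proof}

\end{document}
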